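\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
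\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}

\title{Stability along subvarieties and slopes of normal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the stability threshold of a polarized klt $n$-fold along a subvariety $Z$ of positive dimension is at least $n+1$ times the infimum of the slopes of the normal bundles of the subvarieties containing $Z$. The constant is optimal. We deduce a Lefschetz theorem for stability thresholds: a smooth hypersurface of dimension $n$ and of any degree has threshold at least $n+1$, the value for projective space, along every subvariety of dimension greater than $n/2$. This range is sharp. The same bound holds along subvarieties of small codimension in smooth Fano complete intersections.
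\end{abstract}

\section{Introduction}

This paper gives a numerical restriction on the subvarieties along which a polarized variety can be unstable. It covers subvarieties of every positive dimension, with arbitrary singularities, and all divisorial valuations centered on them.

The first results of this kind concern the slope stability of Ross and Thomas \cite{RT}. Let $X$ be a Fano manifold of dimension $n\geq3$ which is not slope stable along a smooth curve. Hwang, Kim, Lee and Park \cite{HKLP} showed that the curve is rational, and that it is either a line in $\pr^n$ or has a normal bundle of degree $0$ or $-1$. Fujita \cite{Fuj} then found that there are just three such pairs in each dimension. So a destabilizing curve has a small normal bundle. However, slope stability tests only the ordinary blow up, and only up to the Seshadri constant. The invariant which governs $K$-stability along a subvariety $Z$ is the local stability threshold $\delta_Z(L)$ of \cite{FO,BJ,AZ1}, recalled in Definition \ref{deltadef}. A Fano variety is $K$-semistable exactly when $\delta_Z(-K_X)\geq1$ for all $Z$.

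Abban and Zhuang \cite{AZ1,AZ2} bounded $\delta_Z(L)$ from below by means of flags and of Seshadri constants. Estimates along centers of positive dimension are also a main step in the recent works of Hu \cite{Hu} on complete intersections and of Liu and Xu \cite{LX} on hypersurfaces. Zhuang \cite{Zhu} studied the centers of the valuations which compute the global threshold of a $K$-unstable Fano variety.

We show that normal bundles control $\delta_Z(L)$ in general. Let $X$ be a klt projective variety of dimension $n$ and let $L$ be an ample divisor. For a subvariety $W\subset X$ of dimension $z$, where $0<z<n$, with normalization $\overline{W}$, we put
$$\nu_L(W):=\frac{\bigl((K_{\overline W}-K_X|_{\overline W})\cdot L^{z-1}\bigr)}{(n-z)\,(L^z\cdot W)}.$$
If $X$ and $W$ are smooth, this is the slope of $\sN_{W|X}$, normalized so that $L|_W$ has slope $1$.

\begin{thm}[Main Theorem]\label{mainthm}
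Let $X$ be a klt projective variety of dimension $n$, let $L$ be an ample divisor, and let $Z\subsetneq X$ be a subvariety of positive dimension. For every $t>\delta_Z(L)$ there is a subvariety $W$ with $Z\subset W\subsetneq X$ such that
$$\delta_W(L)<t\qquad\text{and}\qquad(n+1)\,\nu_L(W)<t.$$
In particular,
$$\delta_Z(L)\geq(n+1)\inf_{Z\subset W\subsetneq X}\nu_L(W).$$
\end{thm}

The last inequality is an equality for every linear subspace of $\pr^n$ of positive dimension. It is also an equality for every normal prime divisor proportional to $L$ on a smooth $X$. For Fano varieties we obtain the following counterpart of the results of \cite{HKLP,Fuj}.

\begin{corollary}\label{fanocor}
Let $X$ be a klt Fano variety of dimension $n$. Let $Z$ be maximal among the proper subvarieties with $\delta_Z(-K_X)<1$, and assume that $z:=\dim Z>0$. Then
$$\bigl(-K_{\overline Z}\cdot(-K_X)^{z-1}\bigr)>\frac{z+1}{n+1}\,\bigl((-K_X)^z\cdot Z\bigr).$$
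In particular, if $Z$ is a curve, then it is rational and $(-K_X\cdot Z)<n+1$.
\end{corollary}

Our main application is a theorem of Lefschetz type. Recall that the stability threshold of $(\pr^n,\sO(1))$ is $n+1$.

\begin{thm}\label{cithm}
Let $X\subset\pr^{n+c}$ be a smooth complete intersection of dimension $n$ and of degrees $2\leq d_1\leq\dots\leq d_c=d$. Let $H$ be the hyperplane class and write $-K_X=rH$, where $r=n+c+1-\sum d_i$. Let $Z\subsetneq X$ be a subvariety of positive dimension.
\begin{enumerate}
\item If $c=1$ and $\dim Z>n/2$, then $\delta_Z(H)\geq n+1$.
\item If $d\cdot\codim_XZ<r$, then $\delta_Z(H)\geq n+1$.
\item If $c=1$, then $\delta_Z(H)\geq(n+1)\bigl(1-\frac{2(d-1)}{n}\bigr)$.
\end{enumerate}
In $(1)$ and $(2)$, equality holds whenever $Z$ lies in a hyperplane.
\end{thm}

Note that $X$ need not be Fano in (1). The condition $\dim Z>n/2$ cannot be relaxed for any $d$ (Example \ref{sharpex}). If $X$ is Fano, then (1) and (2) give $\delta_Z(-K_X)\geq(n+1)/r>1$. In particular, $X$ is then slope stable along $Z$ when $Z$ is smooth (Proposition \ref{slopeprop}).

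Every smooth Fano complete intersection is conjectured to be $K$-polystable (see \cite{CDG}). We do not prove this conjecture. Theorem \ref{cithm} excludes the destabilizing centers of small codimension, and Theorem \ref{mainthm} gives no information about valuations centered at closed points.

To prove Theorem \ref{mainthm}, we take a divisor $E$ which computes the threshold at a finite level, and we let $W$ be its center. Kawamata's subadjunction \cite{Kaw} alone would give the theorem with $\codim_XW$ in place of $n+1$. To reach $n+1$, we refine the filtration by $\ord_E$ using Harder--Narasimhan filtrations of the sheaves of initial forms. Proposition \ref{jetprop} shows that the resulting slopes are large on average, and Proposition \ref{adjprop} shows that they improve subadjunction. Theorem \ref{cithm} then follows from a bound for the canonical degree of singular subvarieties (Proposition \ref{normalprop}).

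The closest earlier argument is that of Xu and Zhuang \cite{XZ}. They combine Harder--Narasimhan filtrations of the section ring with weak positivity to prove that the tangent sheaf of a $K$-semistable Fano variety is polystable. A similar combination is used for the CM line bundle in \cite{CP}, and a slope inequality for optimal valuations is used in \cite{LX}. Our argument is local along $Z$, and needs neither the Fano condition nor a $K$-semistable degeneration. Estimating jets at a general point by semistability, as we do in Proposition \ref{jetprop}, is a known technique; see \cite{LZ} for a recent use, and compare \cite[Theorem 1.5]{XZ}.

\smallskip

\noindent\textbf{Notation and terminology.}
The ground field is $\C$. Subvarieties are closed, reduced and irreducible. We follow \cite{KM} for singularities of pairs. For a prime divisor $E$ over $X$, we write $A_X(E)$ for its log discrepancy and $c_X(E)$ for its center. Semistability of sheaves means slope semistability, and $\sO_{\pr^z}(1)$ has slope $1$. We often omit pullbacks of Cartier divisors from the notation.

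\section{Preliminaries}

We collect here the facts on thresholds and on subadjunction which we need. Let $X$ be a klt projective variety of dimension $n$ and let $L$ be an ample Cartier divisor. Put $N_m:=h^0(X,mL)$.

\begin{definition}[{\cite{FO,BJ,AZ1}}]\label{deltadef}
An \emph{$m$-basis type divisor} is a divisor $\frac1{mN_m}\sum_i\divi(s_i)$, where $s_1,\dots,s_{N_m}$ is a basis of $H^0(X,mL)$. For a prime divisor $E$ over $X$, let $S_m(E)$ be the maximum of $\ord_E$ on the $m$-basis type divisors. It is attained by every basis compatible with the filtration defined by $\ord_E$. Put
$$S(E):=\frac1{(L^n)}\int_0^\infty\vol(L-xE)\,dx.$$
For a subvariety $Z\subsetneq X$, put
$$\delta_Z(L):=\inf_{Z\subset c_X(E)}\frac{A_X(E)}{S(E)},\qquad
\delta_{Z,m}(L):=\inf_{Z\subset c_X(E)}\frac{A_X(E)}{S_m(E)}.$$
\end{definition}

Both $\delta_Z(L)$ and $\nu_L(W)$ are homogeneous of degree $-1$ in $L$, so they are also defined for ample $\Q$-Cartier divisors.

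\begin{proposition}\label{levelprop}
\begin{enumerate}[$(a)$]
\item We have $\limsup_m\delta_{Z,m}(L)\leq\delta_Z(L)$.
\item Given $\varepsilon>0$, there is $m_0$ such that $S_m(E)\leq(1+\varepsilon)S(E)$ for all $m\geq m_0$ and all $E$.
\item For $m\gg0$, the infimum defining $\delta_{Z,m}(L)$ is attained, and it is a positive rational number.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Lemma 2.9 and Corollary 2.10]{BJ}, we have $S_m(E)\to S(E)$, and $(b)$ holds. The convergence implies $(a)$. The number $\delta_{Z,m}(L)$ is the infimum of the log canonical thresholds of the $m$-basis type divisors at the generic point of $Z$. These divisors form a bounded family, so their thresholds take finitely many values. For $m\gg0$ one of the divisors contains $Z$. This proves $(c)$.
\end{proof}

The following well-known remark relates $\delta_Z$ to the setting of \cite{HKLP,Fuj}. It is not used in the proofs of the theorems.

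\begin{proposition}\label{slopeprop}
Let $Z\subsetneq X$ be a smooth subvariety of a Fano manifold. If $\delta_Z(-K_X)>1$, then $(X,-K_X)$ is slope stable along $Z$.
\end{proposition}

\begin{proof}
Let $k:=\codim_XZ$, let $E$ be the exceptional divisor of the blow up of $Z$, and put $v(x):=\vol(-K_X-xE)$. By Riemann--Roch, the slope inequality at a parameter $b$ not exceeding the Seshadri constant reads $\int_0^b(k-x)(-v'(x))\,dx>0$. This is clear for $b\leq k$. For $b>k$, the integral is at least
$$\int_0^\infty(k-x)(-v'(x))\,dx=v(0)\bigl(A_X(E)-S(E)\bigr)>0.\qedhere$$
\end{proof}

We use subadjunction for a center which need not be minimal, in a pair which need not be log canonical everywhere.

\begin{thm}[{Fujino--Hashizume \cite[Theorem 1.1]{FH}}]\label{subadj}
Let $X'$ be a normal variety, let $D$ be an effective $\Q$-divisor with $K_{X'}+D$ $\Q$-Cartier, and let $\Gamma\subset X'$ be a projective curve. Assume that $(X',D)$ is log canonical at the generic point of $\Gamma$. Let $g:Y'\to X'$ be a resolution, and write $K_{Y'}+D_{Y'}=g^*(K_{X'}+D)$. Let $T\subset Y'$ be a smooth prime divisor of coefficient $1$ in $D_{Y'}$ with $g(T)=\Gamma$. Put $D_T:=(D_{Y'}-T)|_T$, let $f:T\to\overline\Gamma$ be the induced morphism, and for $p\in\overline\Gamma$ put
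$$\alpha_p:=\sup\{a\mid(T,D_T+af^*p)\text{ is sub log canonical over }p\}.$$
Then
$$\bigl((K_{X'}+D)\cdot\Gamma\bigr)\geq\deg K_{\overline\Gamma}+\sum_{p\in\overline\Gamma}\max\{0,1-\alpha_p\}.$$
\end{thm}

Indeed, in \cite{FH} the divisor $(K_{X'}+D)|_{\overline\Gamma}$ is written as the sum of $K_{\overline\Gamma}$, a nef moduli part and an effective discriminant. By construction, the coefficient of the discriminant at $p$ is the supremum of $1-\alpha_p$ over all the divisors $T$ as above.

\section{Proof of the Main Theorem}

We begin with the estimate for slopes.

\begin{proposition}\label{jetprop}
Let $\sE$ be a semistable torsion free sheaf of slope $\mu$ on $\pr^z$, where $z\geq1$. Let $\bigoplus_{l\geq0}V_l$ be a graded submodule of $\bigoplus_{l\geq0}H^0(\pr^z,\sE(l))$ over the homogeneous coordinate ring. Then, for every $m\geq0$,
$$(m+\mu)\dim V_m\geq(z+1)\sum_{l=0}^{m-1}\dim V_l.$$
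\end{proposition}

\begin{proof}
We work on the open set where $\sE$ is locally free. Its complement has codimension at least $2$, so degrees of sheaves are defined on it. Put $\sK_0:=V_m\otimes\sO$. For $j\geq1$, let $\sK_j$ be the kernel of the map from $\sK_0$ to the bundle of $(j-1)$-jets of $\sE(m)$. Then $\sK_j=0$ for $j\gg0$, and there are injections
$$\sK_j/\sK_{j+1}\hookrightarrow\Sym^j\Omega_{\pr^z}\otimes\sE(m).$$
The sheaf on the right is semistable by \cite[Theorem 3.1.4]{HL}, and its slope is $m+\mu-j(z+1)/z$. Let $\rho_j$ be the rank of $\sK_j/\sK_{j+1}$. The degrees of these quotients add up to $\deg\sK_0=0$. Hence
\begin{equation}\label{jet1}
(m+\mu)\dim V_m\geq\frac{z+1}{z}\sum_jj\rho_j.
\end{equation}

Let $x$ be a general point. Then $\rho_j$ is the dimension of the $j$-th graded piece of $V_m$ for the order of vanishing at $x$. Choose coordinates $h_0,\dots,h_z$ with $x=(1:0:\dots:0)$, put $u_i:=h_i/h_0$, and choose a frame $(e_p)$ of $\sE$ near $x$. Order the monomials $u^\alpha e_p$ first by $|\alpha|$, then lexicographically in $\alpha$, and then by $p$. Let $T_l$ be the set of the lowest monomials in the Taylor expansions of $s/h_0^l$, for $0\neq s\in V_l$. We have $\#T_l=\dim V_l$ and
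$$\sum_jj\rho_j=\sum_{u^\alpha e_p\in T_m}|\alpha|.$$
For $1\leq i\leq z$ and $1\leq a\leq m$, the inclusion $h_i^aV_{m-a}\subset V_m$ gives $u_i^aT_{m-a}\subset T_m$. So at least $\dim V_{m-a}$ elements of $T_m$ satisfy $\alpha_i\geq a$. Summing over $i$ and $a$, we get $\sum_jj\rho_j\geq z\sum_{l<m}\dim V_l$. We conclude by \eqref{jet1}.
\end{proof}

From now on, $X$ is a klt projective variety of dimension $n$ and $L$ is very ample. Let $E$ be a prime divisor over $X$ whose center $W$ has dimension $z\geq1$. For $\lambda\in\Z_{\geq0}$, let $\fa_\lambda\subset\sO_X$ be the ideal of the functions with $\ord_E\geq\lambda$, and put
$$\sG_\lambda:=\fa_\lambda/\fa_{\lambda+1}.$$
Since $\fa_1$ is the ideal of $W$ and $\ord_E$ is a valuation, $\sG_\lambda$ is a torsion free coherent $\sO_W$-module.

Choose $h_0,\dots,h_z\in H^0(X,L)$ with no common zero on $W$. They define a morphism $U\to\pr^z$ on an open neighborhood $U$ of $W$. Its restriction $\pi:W\to\pr^z$ is finite of degree $w:=(L^z\cdot W)$. The sheaf $\sE_\lambda:=\pi_*\sG_\lambda$ is torsion free. Let $\sE_\lambda^{\geq\mu}$ be the largest term of its Harder--Narasimhan filtration all of whose factors have slope at least $\mu$. A section $s\in H^0(X,mL)$ with $\ord_Es=\lambda$ has an \emph{initial form}
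$$\bar s\in H^0(W,\sG_\lambda(mL))=H^0(\pr^z,\sE_\lambda(m)).$$

\begin{proposition}\label{adjprop}
Let $s_1,\dots,s_N\in H^0(X,mL)$ be nonzero sections, and put $\lambda_i:=\ord_Es_i$. Let $\mu_i\in\Q$ be such that $\bar s_i\in H^0(\pr^z,\sE_{\lambda_i}^{\geq\mu_i}(m))$. Let $\gamma\in\Q_{>0}$. Assume that $(X,\gamma\sum_i\divi(s_i))$ is log canonical at the generic point of $W$ and that $A_X(E)=\gamma\sum_i\lambda_i$. Then
$$(n-z)\,\nu_L(W)\leq-\gamma\sum_i\mu_i.$$
\end{proposition}

\begin{proof}
Put $\sH_i:=\sE_{\lambda_i}^{\geq\mu_i}$. Let $\fb_i\subset\fa_{\lambda_i}$ be the inverse image of the image of the natural map $\pi^*\sH_i\to\sG_{\lambda_i}$. Then $s_i$ is a section of $\fb_i(mL)$, and $\ord_E\fb_i=\lambda_i$.

Take a log resolution $g:Y\to U$ of $U$ and of all the $\fb_i$, such that $E$ is a divisor on $Y$. Write $\fb_i\sO_Y=\sO_Y(-F_i)$ and
$$\Delta:=\gamma\sum_iF_i-K_{Y/U}.$$
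Let $\Sigma$ be the reduced simple normal crossing divisor formed by $E$, the $F_i$ and the exceptional divisors. The coefficient of $E$ in $\Delta$ is $1$. Since $F_i\leq g^*\divi(s_i)$, no component of $\Delta$ of coefficient greater than $1$ has image containing $W$.

First we cut down to a curve. Let $B\subset\pr^z$ be a general complete intersection of $z-1$ hypersurfaces of sufficiently large degrees; if $z=1$, then $B=\pr^1$. Let $b$ be its degree and $g_B$ its genus. By the Mehta--Ramanathan theorem \cite[Theorem 7.2.1]{HL}, each $\sH_i|_B$ is a vector bundle of minimal slope at least $b\mu_i$. Let $X'$, $Y'$ and $\Gamma$ be the inverse images of $B$ in $U$, $Y$ and $W$. Bertini's theorem gives the following properties.
\begin{itemize}
\item $\Gamma$ is an integral curve, and its normalization $\overline\Gamma$ is the inverse image of $B$ in $\overline W$.
\item $X'$ is normal, $Y'$ is a resolution of $X'$, the divisor $\Sigma|_{Y'}$ has simple normal crossings, and $K_{Y'/X'}=K_{Y/U}|_{Y'}$.
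\item No component of $\Delta$ of coefficient greater than $1$ has image containing $\Gamma$.
\end{itemize}
We keep only the connected component of $X'$ which contains $\Gamma$, and we fix a component $T$ of $E\cap Y'$ which dominates $\Gamma$. The varieties $X'\subset U$ and $\overline\Gamma\subset\overline W$ are cut out by the same equations, so adjunction gives
\begin{equation}\label{adj1}
\deg K_{\overline\Gamma}-(K_{X'}\cdot\Gamma)=bw\,(n-z)\,\nu_L(W).
\end{equation}

Next we replace the $s_i$ by sections whose initial forms vanish at many points of $\Gamma$. Fix an integer $q\geq\gamma$ and put
$$\sQ_i:=\bigl(\fb_i^q/(\fb_i^q\cap\fa_{q\lambda_i+1})\bigr)\otimes_{\sO_W}\sO_\Gamma,\qquad
\fk_i:=\ker(\fb_i^q\to\sQ_i).$$
Multiplication of initial forms defines a surjection $\pi^*\Sym^q(\sH_i|_B)\to\sQ_i$. Choose $l\gg0$ such that, for every $i$, the sheaf $\fk_i(lL)$ on $X$ is globally generated, $H^1(X,\fk_i(lL))=0$, and
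$$p_i:=\lfloor b(l+q\mu_i)\rfloor-2g_B>0.$$
Let $P_i$ be a sum of $p_i$ distinct points of $B$, with the $P_i$ pairwise disjoint. We choose these points outside the branch locus of $\overline\Gamma\to B$. We also avoid the images of those components of $(\Sigma-E)|_T$ which do not dominate $B$.

The bundle $\Sym^q(\sH_i|_B)\otimes\sO_B(l)\otimes\sO_B(-P_i)$ has minimal slope at least $2g_B$, so it is globally generated. Let $\fc_i\subset\fb_i^q$ be the inverse image of $\sO_B(-P_i)\cdot\sQ_i\subset\sQ_i$. Then $(\fc_i/\fk_i)(lL)$ is globally generated. By the choice of $l$, so is $\fc_i(lL)$. Take general sections $\sigma_i\in H^0(X,\fc_i(lL))$ and put
$$D:=\frac\gamma q\sum_i\divi(\sigma_i)|_{X'}.$$

\begin{claim}\label{claim}
The data $(X',D,\Gamma,T)$ satisfy the assumptions of Theorem \ref{subadj}. Moreover, $1-\alpha_p\geq\gamma/q$ for every point $p\in\overline\Gamma$ lying over some $P_i$.
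\end{claim}

\begin{proof}
On $Y'$ write $g^*\divi(\sigma_i)=qF_i|_{Y'}+M_i$, where $M_i$ is effective. Then
$$D_{Y'}=\Delta|_{Y'}+\frac\gamma q\sum_iM_i.$$
The ideals $\fc_i$ and $\fb_i^q$ agree outside a finite subset of $\Gamma$. Away from the inverse image of this finite set, the $M_i$ are general members of base point free linear systems. So they do not contain $T$, and there they form a simple normal crossing divisor together with $\Sigma|_{Y'}$. Since $\gamma/q\leq1$, the first assertion follows.

Let $p$ lie over a point of $P_i$. Let $\tau$ be a local function on $\pr^z$ which restricts to a parameter of $B$ at that point. By the definition of $\fc_i$, near the image of $p$ we have
$$\fc_i\sO_{X'}\subset(\tau\,\fa_{q\lambda_i}+\fa_{q\lambda_i+1})\sO_{X'}.$$
Let $G\subset T$ be a component of $f^*p$, and let $y$ be a local equation of $T$ at the generic point of $G$. By the choice of $P_i$, no component of $\Sigma$ other than $E$ contains $G$. Hence $M_i$ is defined at that point by $\sigma_i/y^{q\lambda_i}$, which lies in the ideal $(\tau,y)$. Therefore $M_i|_T\geq G$, and the coefficient of $G$ in $D_T$ is at least $\gamma/q$. It follows that $\alpha_p\leq1-\gamma/q$.
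\end{proof}

There are $wp_i$ points of $\overline\Gamma$ over $P_i$, and $(L\cdot\Gamma)=bw$. Theorem \ref{subadj} and Claim \ref{claim} yield
\begin{align*}
\deg K_{\overline\Gamma}-(K_{X'}\cdot\Gamma)
&\leq\frac{\gamma w}{q}\sum_i(lb-p_i)\\
&\leq-\gamma bw\sum_i\mu_i+\frac{\gamma wN(2g_B+1)}{q}.
\end{align*}
The curve $B$ was chosen independently of $q$. Letting $q\to\infty$ and using \eqref{adj1}, we obtain the proposition.
\end{proof}

Now we prove Theorem \ref{mainthm}. By homogeneity we may assume that $L$ is very ample. Fix $m\gg0$ and write $\delta_m:=\delta_{Z,m}(L)$. By Proposition \ref{levelprop} $(c)$, there is a prime divisor $E$ over $X$ whose center $W$ contains $Z$ and which satisfies $A_X(E)=\delta_mS_m(E)$. Put $z:=\dim W$, so that $1\leq z\leq n-1$. We use the notation introduced before Proposition \ref{adjprop}.

Let $\sE_\lambda^\mu$ be the Harder--Narasimhan factor of $\sE_\lambda$ of slope $\mu$. For $l\geq0$, take the image of $H^0(X,\fa_\lambda(lL))$ in $H^0(\pr^z,\sE_\lambda(l))$ and intersect it with $H^0(\pr^z,\sE_\lambda^{\geq\mu}(l))$. Let
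$$V_l^{\lambda,\mu}\subset H^0(\pr^z,\sE_\lambda^\mu(l))$$
be the image of this intersection. These spaces are the graded pieces of a filtration of $H^0(X,lL)$ which refines the filtration by $\ord_E$. In particular,
$$\sum_{\lambda,\mu}\dim V_l^{\lambda,\mu}=N_l.$$
For fixed $(\lambda,\mu)$, the sum $\bigoplus_lV_l^{\lambda,\mu}$ is stable under multiplication by $h_0,\dots,h_z$.

Lift bases of the spaces $V_m^{\lambda,\mu}$ to a basis $s_1,\dots,s_{N_m}$ of $H^0(X,mL)$, and let $(\lambda_i,\mu_i)$ be the index of $s_i$. Then $\ord_Es_i=\lambda_i$ and $\bar s_i\in H^0(\pr^z,\sE_{\lambda_i}^{\geq\mu_i}(m))$. Applying Proposition \ref{jetprop} to each $(\lambda,\mu)$ and adding the results, we get
\begin{equation}\label{sumslope}
\sum_i(m+\mu_i)\geq(z+1)\sum_{l=0}^{m-1}N_l.
\end{equation}

Put $\gamma:=\delta_m/(mN_m)$. By the definition of $\delta_m$, the pair $(X,\gamma\sum_i\divi(s_i))$ is log canonical near the generic point of $Z$, hence at the generic point of $W$. The basis is compatible with $\ord_E$, so $\gamma\sum_i\lambda_i=\delta_mS_m(E)=A_X(E)$. Thus Proposition \ref{adjprop} applies. Together with \eqref{sumslope}, it gives
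$$(n-z)\,\nu_L(W)\leq\delta_m\bigl(1-(z+1)\theta_m\bigr),\qquad\text{where}\quad
\theta_m:=\frac{1}{mN_m}\sum_{l=0}^{m-1}N_l.$$

The number $\theta_m$ depends only on $(X,L,m)$, and it tends to $1/(n+1)$. So $1-(z+1)\theta_m$ tends to $(n-z)/(n+1)$ for each of the finitely many possible values of $z$. Let $\varepsilon>0$. For $m\gg0$ we therefore have
$$(n+1)\,\nu_L(W)\leq(1+\varepsilon)\delta_m,$$
although $W$ depends on $m$. By Proposition \ref{levelprop} $(b)$, we also have
$$\delta_W(L)\leq\frac{A_X(E)}{S(E)}\leq(1+\varepsilon)\delta_m.$$
By Proposition \ref{levelprop} $(a)$, we have $(1+\varepsilon)\delta_m<t$ if $\varepsilon$ is small and $m$ is large. This proves Theorem \ref{mainthm}.

To deduce Corollary \ref{fanocor}, apply the theorem with $L=-K_X$ and $t=1$. The maximality of $Z$ forces $W=Z$. So $(n+1)\nu_L(Z)<1$, which is the asserted inequality. If $Z$ is a curve of geometric genus $g$, it reads $2-2g>\frac2{n+1}(-K_X\cdot Z)$. This gives the last assertion.

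\section{Subvarieties of complete intersections with small codimensions}

In this section, $X\subset\pr^{n+c}$, $H$, $d$ and $r$ are as in Theorem \ref{cithm}. We put
$$e:=\sum_i(d_i-1)=n+1-r.$$
We show that no subvariety of small codimension, however singular, has smaller normal slope than a smooth linear section.

\begin{proposition}\label{normalprop}
Let $W\subset X$ be a subvariety of dimension $z\geq1$ and of codimension $k\geq1$.
\begin{enumerate}[$(a)$]
\item We always have $\nu_H(W)\geq1-e/k$.
\item If $c=1$ and $z>k$, then $\nu_H(W)\geq1$.
\item If $dk<r$, then $\nu_H(W)\geq1$.
\end{enumerate}
\end{proposition}

For $(b)$ we use the classical fact that the smoothness of $X$ forces a top Chern class on $W$ to vanish. For $(c)$ we run a Koszul complex argument on a resolution of $W$. It is modelled on the vanishing arguments for the stability of tangent bundles of complete intersections (see \cite{PW}).

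\begin{proof}
Take a resolution $\widetilde W\to W$ on which the Gauss map of $W$ is a morphism. Put $\mathcal V:=\sO_{\widetilde W}^{\oplus n+c+1}$. Let $\sS\subset\mathcal V$ be the subbundle of rank $z+1$ given by the affine tangent spaces of $W$, and put $\sF:=\mathcal V/\sS$. This is a globally generated bundle of rank $k+c$. Since $X$ is smooth, the Jacobian matrix of its equations is a surjection
$$\mathcal V\to\sA:=\bigoplus_{i=1}^c\sO_{\widetilde W}((d_i-1)H).$$
It vanishes on $\sS$, so it induces a surjection $\sF\to\sA$.

The homogeneous coordinates define a map from $\mathcal V^\vee$ to the bundle of $1$-jets of $\sO_{\widetilde W}(H)$. It factors through $\sS^\vee$, and the induced map on $\sS^\vee$ is generically an isomorphism. Taking determinants, we obtain a nonzero map
$$\det\sF\simeq\det\sS^\vee\to\sO_{\widetilde W}(K_{\widetilde W}+(z+1)H).$$
Put $\Lambda:=K_{\widetilde W}+(r-k)H=K_{\widetilde W}+(z+1-e)H$. Then there is a nonzero map
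\begin{equation}\label{detmap}
\det\sF\otimes\det\sA^\vee\to\sO_{\widetilde W}(\Lambda),
\end{equation}
and we have
\begin{equation}\label{nuformula}
k\bigl(\nu_H(W)-1\bigr)(H^z)=(\Lambda\cdot H^{z-1})\geq(c_1(\sF)\cdot H^{z-1})-e\,(H^z).
\end{equation}
Here all intersection numbers are taken on $\widetilde W$. Since $c_1(\sF)$ is nef, $(a)$ follows.

We prove $(b)$. Now $\sA$ is a line bundle, of class $A:=(d-1)H$. Put
$$\beta_i:=(c_i(\sF)\cdot A^{z-i})\qquad(0\leq i\leq z).$$
On the bundle of lines in $\sS$, let $\xi$ be the class of the dual of the tautological line bundle. It is nef, and $\beta_i=(\xi^{z+i}\cdot A^{z-i})$ because $c(\sF)=c(\sS)^{-1}$. So $\beta_0>0$ and $\beta_i\geq0$. The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give
$$\beta_0\beta_{i+1}\leq\beta_1\beta_i\qquad(0\leq i<z).$$
Indeed, for ample classes this follows from log concavity, and it extends to nef classes by continuity.

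The surjection $\sF\to\sA$ is a nowhere vanishing section of $\sF^\vee\otimes\sA$, which has rank $k+1\leq z$. Therefore
$$0=\bigl(c_{k+1}(\sF^\vee\otimes\sA)\cdot A^{z-k-1}\bigr)=\sum_{i=0}^{k+1}(-1)^i\beta_i.$$
Suppose that $\beta_1<\beta_0$. Then the sequence $(\beta_i)$ is nonincreasing, so the alternating sum is at least $\beta_0-\beta_1>0$, a contradiction. Hence $\beta_1\geq\beta_0$, that is, $(c_1(\sF)\cdot H^{z-1})\geq e\,(H^z)$. Now $(b)$ follows from \eqref{nuformula}.

We prove $(c)$. Let $\sM$ be the kernel of $\mathcal V\to\sA$. The quotient $\sM/\sS$ is the kernel of $\sF\to\sA$, and it is a vector bundle of rank $k$. Composing $\bigwedge^k\sM\to\det(\sM/\sS)$ with \eqref{detmap}, we see that
$$H^0\bigl(\widetilde W,\textstyle\bigwedge^k\sM^\vee\otimes\sO(\Lambda)\bigr)\neq0.$$
The exact sequence $0\to\sA^\vee\to\mathcal V^\vee\to\sM^\vee\to0$ gives the Koszul resolution
$$0\to\Sym^k\sA^\vee\to\dots\to\sA^\vee\otimes\textstyle\bigwedge^{k-1}\mathcal V^\vee\to\bigwedge^k\mathcal V^\vee\to\bigwedge^k\sM^\vee\to0.$$
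Since $\mathcal V$ is trivial, it follows that $H^i(\widetilde W,\Sym^i\sA^\vee\otimes\sO(\Lambda))\neq0$ for some $i$ with $0\leq i\leq k$. This bundle is a direct sum of line bundles $\sO(K_{\widetilde W}+aH)$ with
$$a\geq r-k-k(d-1)=r-dk>0.$$
As $H$ is nef and big on $\widetilde W$, the Kawamata--Viehweg vanishing theorem forces $i=0$. So $\Lambda$ is linearly equivalent to an effective divisor, and $(c)$ follows from the equality in \eqref{nuformula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cithm}]
The assumptions of (1) and (2) pass from $Z$ to every subvariety $W$ with $Z\subset W\subsetneq X$. So (1) and (2) follow from Theorem \ref{mainthm} and Proposition \ref{normalprop} $(b)$, $(c)$. For (3), let $k:=\codim_XW$. If $k<n/2$, then $\nu_H(W)\geq1$ by $(b)$. Otherwise $\nu_H(W)\geq1-2(d-1)/n$ by $(a)$. We apply Theorem \ref{mainthm} again.

Finally, assume that $Z$ lies in a hyperplane. Let $F$ be a component of the hyperplane section which contains $Z$. Then $A_X(F)=1$, and $\vol(H-xF)\geq(1-x)^n(H^n)$ for $0\leq x\leq1$. Hence $S(F)\geq1/(n+1)$ and $\delta_Z(H)\leq n+1$.
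\end{proof}

\begin{example}\label{sharpex}
Let $n$ be even. Let $X=\{f=0\}\subset\pr^{n+1}$ be a smooth hypersurface of degree $d\geq2$ which contains a linear subspace $\Pi$ of dimension $n/2$, for instance the Fermat hypersurface. Let $E$ be the exceptional divisor of the blow up of $X$ along $\Pi$, so that $A_X(E)=n/2$.

Give weight $1$ to $n/2+1$ coordinates defining $\Pi$ and weight $0$ to the others. Since $X$ is smooth, the initial form $f_1$ of $f$ has weight $1$. The induced filtration of $\C[x]/(f)$ has associated graded ring $\C[x]/(f_1)$, and it is contained in the filtration by $\ord_E$. Its total weight in degree $m$ is
$$\Bigl(d\Bigl(\frac n2+1\Bigr)-1\Bigr)\frac{m^{n+1}}{(n+1)!}+O(m^n),$$
while $mN_m=d\,m^{n+1}/n!+O(m^n)$. Thus $(n+1)S(E)\geq n/2+1-1/d$, and
$$\delta_\Pi(H)\leq(n+1)\,\frac{n}{n+2-2/d}<n+1.$$
So Theorem \ref{cithm} (1) fails for $\dim Z=n/2$ in every degree $d\geq2$.
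\end{example}

\end{document}
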